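\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title[Spanning components from pairs of maximum codegree]
{Spanning components \\ from pairs of maximum codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allsop, Lamaison, Lang, and Rathke proved that a $3$-uniform hypergraph $G$ on $n$ vertices has a (tight) spanning component if $\delta_1(G) \geq \tfrac12\binom{n-1}{2}+1$.
We give a proof of a few lines, which shows that the component through any pair of maximum codegree is spanning.
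With one more count, the same argument works for $\delta_1(G) > \tfrac12\binom{n-2}{2}$, and this is the exact threshold for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dir52}, the minimum degree that makes a graph connected is almost enough to make it Hamiltonian.
In hypergraphs, even the threshold for (tight) connectivity can be hard to find.
This paper gives a short route to it for $3$-uniform hypergraphs under vertex degree conditions.

\subsection{Spanning components}

Let us first fix some language.
A \emph{$k$-graph} $G$ has a vertex set $V(G)$ and a family $E(G)$ of $k$-subsets of $V(G)$, called edges.
The \emph{degree} $d(v)$ counts the edges containing the vertex $v$, and $\delta_1(G)$ is the smallest degree in $G$.
The \emph{codegree} of a set of $k-1$ vertices is the number of edges containing it.
Two edges are \emph{adjacent} if they share $k-1$ vertices.
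A \emph{(tight) component} of $G$ is a maximal non-empty set of edges, any two of which are joined by a sequence of consecutively adjacent edges.
It is \emph{spanning} if every vertex of $G$ lies in one of its edges.

For $n$-vertex $3$-graphs, an argument of Mycroft (see~\cite[Corollary~7]{GHM19}) shows that minimum codegree $n/3$ forces a spanning component.
Di Braccio, Hearn, Lada, Neve, and Zhang~\cite{DHL+26} recently obtained the corresponding result for $4$-graphs.
For vertex degrees in $3$-graphs, Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia~\cite{ILM+24} proposed $\frac49\binom n2$ as the asymptotic threshold.
Allsop, Lamaison, Lang, and Rathke~\cite{ALLR25} showed that the right constant is $\frac12$.
They constructed $3$-graphs of minimum degree $\frac12\binom n2-O(n)$ with no spanning component, and they proved the following matching bound~\cite[Theorem~1.2]{ALLR25}.

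\begin{theorem}\label{thm:main}
If $G$ is an $n$-vertex $3$-graph and $\delta_1(G) \geq \tfrac12\binom{n-1}{2}+1$, then some component of $G$ is spanning.
\end{theorem}

Their proof, which is the only earlier one that we know of, attaches to each vertex the component of $G$ that extends the largest component of its link graph.
It then argues separately according to whether two, three, or more components arise in this way.
The case of three components is the longest, and it needs inclusion--exclusion, a shifting argument, and inequalities in three variables.
(The same paper also treats spanning surfaces and spheres. Those results are independent of Theorem~\ref{thm:main}, and we do not revisit them.)

Our main contribution is a short, self-contained proof of Theorem~\ref{thm:main}.
It names the spanning component in advance, as the one through a pair of maximum codegree, and then adds up one inequality for each vertex.

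Two of the ingredients have been used before.
The first is the standard fact that intersecting pairs from different components have disjoint neighbourhoods (Lemma~\ref{lem:disjoint}), which also drives the codegree arguments in~\cite{DHL+26,GHM19}.
The second is the comparison of the links of two vertices, which appears in the work of Cooley and Mycroft~\cite[Lemma~3.2]{CM17} and in the two-component case of~\cite{ALLR25}.
What we add is the choice of a pair of maximum codegree, which removes the need to know how many components there are.

\subsection{The exact threshold}

The results of~\cite{ALLR25} determine the threshold up to a term of order $n$, and our argument is precise enough to close this gap.
A small change to their construction gives the following lower bound.

\begin{lemma}\label{lem:lower}
If $n$ is large enough, then some $n$-vertex $3$-graph $G$ satisfies $\delta_1(G) = \big\lfloor \tfrac12\binom{n-2}{2} \big\rfloor$ and has no spanning component.
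\end{lemma}

One more edge at each vertex is enough.
In fact, only sums of two degrees matter.

\begin{theorem}\label{thm:exact}
Let $G$ be a $3$-graph on $n \geq 3$ vertices in which $d(x)+d(y) > \binom{n-2}{2}$ for all distinct vertices $x$ and $y$.
Then $G$ has a spanning component.
In particular, this holds whenever $\delta_1(G) > \tfrac12\binom{n-2}{2}$.
\end{theorem}

The bound on degree sums is optimal for every $n \geq 3$, as shown by a complete $3$-graph on $n-1$ vertices together with an isolated vertex.

\subsection*{Organisation of the paper}

Section~\ref{s:components} contains the entire proof of Theorem~\ref{thm:main}.
The refinements, Lemma~\ref{lem:lower} and Theorem~\ref{thm:exact}, are proved in Section~\ref{s:exact}.
In Section~\ref{s:conclusion}, we show that the constant $\frac12$ does not carry over to large uniformities, contrary to a conjecture from~\cite{ALLR25}.

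\section{Spanning components}\label{s:components}

In this section, we prove Theorem~\ref{thm:main}.
Let $G$ be a $3$-graph on a set $V$ of $n$ vertices.
For distinct $a,b \in V$, let $N(ab)$ be the set of vertices $t$ with $abt \in E(G)$, and write $d(ab)=|N(ab)|$ for the codegree.
A component $K$ \emph{covers} the pair $ab$ if some edge of $K$ contains $ab$.
In that case, every edge containing $ab$ belongs to $K$.

\begin{lemma}\label{lem:disjoint}
Let $a,b,c \in V$ be distinct, and suppose that a component $K$ covers $ab$ but not $ac$.
Then $N(ab)$ and $N(ac)$ are disjoint subsets of $V \sm \{a,b,c\}$.
In particular, $d(ab)+d(ac) \leq n-3$.
\end{lemma}

\begin{proof}
If $abc$ were an edge, it would belong to $K$.
If $abt$ and $act$ were both edges, then $abt$, and hence $act$, would belong to $K$.
Either way, $K$ would cover $ac$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
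Let $xw$ be a pair of maximum codegree.
Since $G$ has an edge, some component $K$ covers $xw$.
Suppose that a vertex $y$ lies in no edge of $K$, so that $K$ covers no pair containing $y$.
We claim that
\begin{equation}\label{eq:key}
d(xu)+d(yu) \leq n-3 \qquad \text{for every } u \in V \sm \{x,y\}\,.
\end{equation}
If $K$ covers $xu$, this is Lemma~\ref{lem:disjoint} for the pairs $ux$ and $uy$.
If not, then the choice of $xw$ and Lemma~\ref{lem:disjoint} give $d(xu)+d(yu) \leq d(xu)+d(xw) \leq n-3$.
In the same way, $2d(xy) \leq d(xy)+d(xw) \leq n-3$.

Each edge at a vertex contains two pairs at that vertex, so
\begin{equation}\label{eq:sum}
2d(x)+2d(y) = 2d(xy) + \sum_{u \in V \sm \{x,y\}} \big(d(xu)+d(yu)\big)\,.
\end{equation}
The right side consists of $n-1$ terms, each at most $n-3$.
Hence $\delta_1(G) \leq \tfrac14(n-1)(n-3) < \tfrac12\binom{n-1}{2}$, a contradiction.
So $K$ is spanning.
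\end{proof}

\section{The exact threshold}\label{s:exact}

We treat the lower bound first.
The construction is that of~\cite[Lemma~1.1]{ALLR25}, with a few pairs recoloured in order to balance the degrees.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Put $m = \big\lfloor \tfrac12\binom{n-2}{2} \big\rfloor$, and let $s$ be the least positive integer with $\binom s2 \geq m$.
Then $s = n/\sqrt2+O(1)$ and $0 \leq \binom s2-m < s-1$.
Split $n$ vertices into a set $X$ of size $s$, a non-empty set $Y$, and one further vertex $z$.
Obtain a graph $R$ with $m$ edges from the complete graph on $X$ by deleting the edges of a path of length $\binom s2-m$.
Colour the edges of $R$ and the pairs between $z$ and $X$ red, and colour all other pairs inside $X \cup Y$ blue.
The pairs between $z$ and $Y$ stay uncoloured.

Let the edges of $G$ be the monochromatic triangles.
Adjacent edges have the same colour, red edges avoid $Y$, and blue edges avoid $z$.
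Thus no component is spanning.
As for the degrees:
\begin{itemize}
\item the vertex $z$ lies in one edge for each edge of $R$, so $d(z)=m$;
\item a vertex $y \in Y$ lies in one edge for each blue pair that avoids $y$, so $d(y) = \binom{n-2}{2}-m \geq m$;
\item a vertex $x \in X$ lies in $\binom s2-O(n)$ red edges, since only a path was deleted, and in at least $\binom{|Y|}{2}$ blue edges, so $d(x) \geq (2-\sqrt2)\binom n2-O(n) > m$.
\end{itemize}
Therefore $\delta_1(G)=m$.
\end{proof}

For the upper bound, we show that the slack in~\eqref{eq:key} pays for the term $2d(xy)$ in~\eqref{eq:sum}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The hypothesis ensures that $G$ has an edge.
Choose $xw$ and $K$ as in the proof of Theorem~\ref{thm:main}, and suppose again that $y$ lies in no edge of $K$.
Both~\eqref{eq:key} and~\eqref{eq:sum} hold, as they did not use the degree condition.

Let $P \subseteq V \sm \{x,y\}$ be the set of vertices $u$ for which $K$ covers $xu$.
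It contains $N(xw) \cup \{w\}$, so $|P| \geq d(xw)+1$.
For $u \in P$, put $M_u = N(xy) \sm N(yu)$.
We apply Lemma~\ref{lem:disjoint} to $ux,uy$ and to $xu,xy$, and find that $N(xu)$, $N(yu)$, and $M_u$ are pairwise disjoint subsets of $V \sm \{x,y,u\}$.
This improves~\eqref{eq:key} to
\[
d(xu)+d(yu) \leq n-3-|M_u| \qquad \text{for every } u \in P\,.
\]

Now consider any $t \in N(xy)$.
The set $N(yt)$ has at most $d(xw)$ elements, and one of them is $x \notin P$.
So at least two vertices $u \in P$ lie outside $N(yt)$, and $t \in M_u$ for each of them.
It follows that $\sum_{u \in P}|M_u| \geq 2d(xy)$.
By~\eqref{eq:sum},
\[
2d(x)+2d(y) \leq 2d(xy)+(n-2)(n-3)-\sum_{u \in P}|M_u| \leq 2\binom{n-2}{2}\,,
\]
which contradicts the hypothesis.
\end{proof}

\section{Conclusion}\label{s:conclusion}

It is tempting to try the same approach in higher uniformities.
Indeed, Allsop, Lamaison, Lang, and Rathke~\cite[Conjecture~4.1]{ALLR25} conjectured that $\delta_1(G) > \frac12\binom{n-1}{k-1}$ forces a spanning component in an $n$-vertex $k$-graph $G$ for every $k$.
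However, the threshold tends to $1$ as $k$ grows.
To see this, we borrow from Han and Zhao~\cite{HZ16} the idea of forbidding edges by the size of their intersection with a fixed set.

\begin{proposition}\label{prop:large-k}
Let $0<\eps<1$, let $k$ be large in terms of $\eps$, and let $n$ be large in terms of $k$.
Then some $n$-vertex $k$-graph $G$ with $\delta_1(G) \geq (1-\eps)\binom{n-1}{k-1}$ has no spanning component.
\end{proposition}

\begin{proof}
Fix an integer $q > 3/\eps$.
In a set of $n$ vertices, choose a subset $X$ of size $\lfloor n/2 \rfloor$ and distinct vertices $z_0,\dots,z_k$.
For $0 \leq j \leq k$, let $E_j$ consist of the $k$-sets $e$ with $jq < |e \cap X| < (j+1)q$ and $z_j \notin e$.
Let $G$ have edge set $E_0 \cup \dots \cup E_k$.
The quantity $|e \cap X|$ changes by at most one between adjacent edges.
So each component is contained in some $E_j$ and misses $z_j$.

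Let $v$ be a vertex, and let $e$ be a uniformly random $k$-set containing $v$.
As $n \to \infty$, the distribution of $|(e \sm \{v\}) \cap X|$ tends to the binomial distribution with parameters $k-1$ and $1/2$.
As $k \to \infty$, the mass that this distribution gives to any residue class modulo $q$ tends to $1/q$, and its largest atom tends to $0$.
If $e$ is not an edge, then one of the following happens:
\begin{itemize}
\item $q$ divides $|e \cap X|$;
\item $v=z_j$ for some $j$, and $jq < |e \cap X| < (j+1)q$;
\item $e$ contains some $z_j \neq v$.
\end{itemize}
For our choice of $k$ and $n$, each of these events has probability at most $\eps/3$.
Hence $d(v) \geq (1-\eps)\binom{n-1}{k-1}$.
\end{proof}

This leaves the small uniformities, where we do not know the answer even in the first case.

\begin{problem}
Does every $n$-vertex $4$-graph $G$ with $\delta_1(G) > \frac12\binom{n-1}{3}$ have a spanning component?
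\end{problem}

\end{document}
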